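\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Units of Multiparameter $E_0$-Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a pointed, spanning, closed convex cone in $\bbr^d$. The units of a spatial $E_0$-semigroup over $P$, taken up to characters, form a subset of a Hilbert space whose dimension is the index. For $d=1$, this subset is the whole space by a theorem of Arveson. For $d\geq 2$ and finite index, we determine exactly which subsets occur. They are the common zero sets of polynomials of degree at most two, and each of them comes from a type I $E_0$-semigroup. In particular, every affine algebraic variety is a space of units, and there are type I $E_0$-semigroups with any prescribed finite number of units. We also list all covariance functions of two-parameter $E_0$-semigroups of finite index.
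\end{abstract}

\maketitle

\noindent{\bf AMS Classification No.:} Primary 46L55; Secondary 46L53, 81S25.

\section{Introduction}

An $E_0$-semigroup over a semigroup $P$ is a continuous action of $P$ on $B(\clh)$ by unital normal $*$-endomorphisms. For $P=[0,\infty)$, the theory was created by Powers \cite{Powers} and Arveson \cite{Arv89,Arv03}, and it is organised around \emph{units}, the semigroups of operators that intertwine the action. Their existence and abundance decide the type, and their inner products give the index. Arveson's classification of type I $E_0$-semigroups rests on the fact that the units, modulo scalars, fill out a Hilbert space.

In this paper, $P$ is a closed convex cone in $\bbr^d$ with $P\cap -P=\{0\}$ and $P-P=\bbr^d$. Units and the index make sense over $P$, and they have been computed for two families of examples.
\begin{enumerate}
\item The units of a CCR flow are again parametrised by a Hilbert space, the space of additive cocycles. This space can be zero \cite{ASS}, and it can be non-zero for flows that are not pullbacks of $1$-parameter flows \cite{SS}.
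\item Namitha and Sundar \cite{NS} found that Arveson's picture fails for CAR flows. In the type I examples that they classified, the units form a union of mutually orthogonal subspaces. As a result, the gauge group need not be transitive on the normalised units.
\end{enumerate}
This raises the question of what replaces Arveson's theorem when $d\geq 2$. Which sets are sets of units? To our knowledge, no general equations for the set of units were known, and the known examples were unions of subspaces. We answer the question completely when the index is finite.

Cocycle conjugacy classes of $E_0$-semigroups over $P$ correspond to isomorphism classes of product systems over $P$ (\cite{MS}, \cite{Sundar}), and we work with the latter. Let $E=\{E(x)\}_{x\in P}$ be a product system with a reference unit $\Omega$ such that $\|\Omega_x\|=1$. Every unit is the product of a character of $P$ and a unique unit $u$ with $\ip{u_x}{\Omega_x}=1$ for all $x$. As in \cite{NS}, such a unit $u$ is called \emph{exponential}. Let $a\in\Int(P)$. There is a Hilbert space $\clk_a$ and an injective map $\eta_a$ from the exponential units onto a total subset of $\clk_a$ such that
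\[
\ip{u_{ta}}{v_{ta}}=\exp\big(t\ip{\eta_a(u)}{\eta_a(v)}\big),\qquad t\geq 0.
\]
The dimension of $\clk_a$ is the index of $E$. We call the range $X_a(E)$ of $\eta_a$ the \emph{space of units} of $E$. A change of $\Omega$ translates it, and a change of $a$ moves it by a linear isomorphism. Up to affine equivalence, it is therefore an invariant of $E$.

Call a subset of a finite dimensional complex affine space \textbf{quadratic} if it is the set of common zeros of a family of complex polynomials of degree at most two. Our first theorem applies to every spatial product system, whatever its type.

\begin{theorem}\label{thm:A}
Let $E$ be a spatial product system over $P$, and let $a\in \Int(P)$. For every finite dimensional affine subspace $\Lambda$ of $\clk_a$, the set $X_a(E)\cap\Lambda$ is quadratic. In particular, $X_a(E)$ is quadratic if $E$ has finite index.
\end{theorem}

In finite index there is no other restriction. The following is our main result.

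\begin{theorem}\label{thm:B}
Suppose $d\geq 2$, and let $a\in\Int(P)$. Let $X$ be a subset of $\bbc^n$ that contains $0$ and spans $\bbc^n$. The following are equivalent.
\begin{enumerate}
\item The set $X$ is quadratic.
\item There is a product system $E$ over $P$, with a reference unit, and a unitary $\clk_a\to\bbc^n$ that maps $X_a(E)$ onto $X$.
\item The same holds with $E$ of type I.
\end{enumerate}
\end{theorem}

Over $\bbr_+^2$, i.e.\ for two commuting $E_0$-semigroups, we can describe the inner products of units in all directions at once. A function on a product of two complex vector spaces is \emph{bi-affine} if it is affine in each variable separately.

\begin{theorem}\label{thm:C}
Let $K_1,K_2$ be finite dimensional Hilbert spaces, and let $Z\subset K_1\times K_2$ contain the origin. The following are equivalent.
\begin{enumerate}
\item The set $Z$ is the set of common zeros of a family of bi-affine functions.
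\item There is a product system $E$ over $\bbr_+^2$, with a reference unit, and a bijection $u\mapsto(\xi(u),\zeta(u))$ from its exponential units onto $Z$ such that
\[
\ip{u_{(s,t)}}{v_{(s,t)}}=\exp\big(s\ip{\xi(u)}{\xi(v)}+t\ip{\zeta(u)}{\zeta(v)}\big).
\]
\end{enumerate}
In \textup{(2)}, one can take $E$ to be type I. Alternatively, one can take $E$ so that its restrictions to the two axes are product systems of CCR flows of finite index.
\end{theorem}

Every spatial product system over $\bbr_+^2$ of finite index has a covariance function of the form in (2). So Thm.~\ref{thm:C} lists all of them. Here are some consequences, in which units are counted up to characters.

\begin{corollary}\label{cor}
Suppose $d\geq 2$.
\begin{enumerate}
\item Every non-empty complex affine algebraic set is isomorphic to the space of units of a type I product system over $P$ of finite index.
\item For every $N\geq 1$, some type I product system over $P$ has exactly $N$ units. If a product system of index $n$ has exactly $N<\infty$ units, then $n+1\leq N\leq 2^n$. Both bounds are attained.
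\item A complex line in $\clk_a$ that contains three units consists of units. A product system of index one has either exactly two units or a full line of units, and both cases occur in type I.
\item There is a type I product system over $P$ with exactly three units, each of which is fixed by the gauge group up to a character.
\end{enumerate}
\end{corollary}

In one parameter, the gauge group can fail to be transitive only outside type I, where this was discovered by Tsirelson \cite{Tsi}.

We describe the ideas behind the proofs. Along a single ray, any affine combination of units can be turned into a unit by a Trotter product \cite{LS}. The units obtained on different rays need not fit together. To compare two rays, we cut a parallelogram into $n^2$ small ones, as in the proof that a flat connection has trivial holonomy. If the affine combination also reproduces second moments, then each small parallelogram contributes an error of order $n^{-3/2}$. Errors along a diagonal are almost orthogonal, so the total error is of order $n\cdot n^{1/2}\cdot n^{-3/2}=1$. This just fails to be small. The missing gain comes from an estimate, valid in every spatial product system, which says that a particle does not split at arbitrarily short distances.

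For the converse, we let the particles of two CCR flows scatter through a unitary matrix. This is the exponentiation of a product system over $\mathbb{N}^2$ due to Shalit and Skeide \cite{ShSk}, and it produces homogeneous bilinear equations. We then add two source terms, which fix one coordinate on each side and make the equations inhomogeneous.

The paper is organised as follows. Section 2 collects what we need from the $1$-parameter theory. The short distance estimate is proved in Section 3. In Section 4, we prove Thm.~\ref{thm:A} and the necessity part of Thm.~\ref{thm:C}. In Section 5, we construct the examples and complete the proofs. There we also say what is proved, and what is left open, in infinite index.

\section{Units along rays and the index space}

All Hilbert spaces are separable, inner products are linear in the first variable, and measurable means Borel measurable. We write $x\leq y$ if $y-x\in P$.

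A \emph{product system} over $P$ is a measurable field $E=\{E(x)\}_{x\in P}$ of non-zero Hilbert spaces with a measurable associative multiplication that induces unitaries $E(x)\otimes E(y)\to E(x+y)$. A \emph{unit} is a nowhere vanishing measurable multiplicative section, and $E$ is \emph{spatial} if it has a unit. A \emph{subsystem} is a family of non-zero closed subspaces $F(x)\subset E(x)$ with $F(x)\otimes F(y)=F(x+y)$. A spatial product system is \emph{type I} if no proper subsystem contains all its units. For $x\in P$, we denote the $1$-parameter product system $\{E(tx)\}_{t\geq0}$ by $E_x$.

For a Hilbert space $\fk$, the symmetric Fock spaces $\Gamma_s(L^2([0,t],\fk))$ form the product system of the CCR flow of index $\dim\fk$. We write $e(f)$ for the exponential vector of $f$, and we set
\[
\eps_t(\xi):=e(\xi 1_{[0,t]}),\qquad \xi\in\fk.
\]
The $k$-particle component of $\eps_t(\xi)$ is a constant function of norm $t^{k/2}\|\xi\|^k/\sqrt{k!}$.

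\begin{prop}[\cite{Arv03}, \cite{Lieb}, \cite{BLM}]\label{prop:one}
Let $F$ be a product system over $[0,\infty)$ with a normalised unit $\Omega$.
\begin{enumerate}
\item There is a subsystem $F^I$ of $F$ and an isomorphism $F^I(t)\cong\Gamma_s(L^2([0,t],\fk))$ of product systems, for some Hilbert space $\fk$, under which $\Omega_t$ is the vacuum. The units of $F$ are the sections $e^{zt}\eps_t(\xi)$, where $z\in\bbc$ and $\xi\in\fk$.
\item Let $v$ be a normalised unit of $F$, and let $\psi\in F(1)$. If $\psi\in F(s)v_{1-s}+v_sF(1-s)$ for every $s\in(0,1)$, then $\psi\in F^I(1)$.
\end{enumerate}
\end{prop}

Part (1) is Arveson's theorem. Part (2) is the statement that the cluster of a unit is the type I part; see the last section of \cite{BLM}. The subspace in (2) is closed, being the orthogonal complement of $v_s^\perp\otimes v_{1-s}^\perp$.

Let $E$ be a product system over $P$ with a normalised reference unit $\Omega$. Apply Prop.~\ref{prop:one} to $E_x$, and call the resulting multiplicity space $\fk_x$. For an exponential unit $u$ of $E$, there is a unique $\eta_x(u)\in\fk_x$ such that
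\[
u_{tx}=\eps_t(\eta_x(u)),\qquad t\geq0.
\]
Let $\clk_x$ be the closed linear span of the range of $\eta_x$. Since $\ip{u_{tx}}{v_{tx}}=\exp(t\ip{\eta_x(u)}{\eta_x(v)})$, the positive definite kernel $\ip{\eta_x(u)}{\eta_x(v)}$ is additive and positively homogeneous in $x$. If $a\in\Int(P)$ and $x\in P$, then $x\leq Ca$ for some $C>0$. Hence there is a bounded operator $J_x:\clk_a\to\clk_x$ with
\begin{equation}\label{eq:J}
J_x\eta_a(u)=\eta_x(u)\quad\text{for every exponential unit } u.
\end{equation}
It follows that $\eta_a$ is injective, and that $J_x$ is invertible for $x\in\Int(P)$. The number $\dim\clk_a$ is the index defined in \cite{SS}. Note also that
\begin{equation}\label{eq:metric}
\frac{|\ip{u_a}{v_a}|^2}{\|u_a\|^2\|v_a\|^2}=\exp\big(-\|\eta_a(u)-\eta_a(v)\|^2\big),
\end{equation}
so the gauge group, i.e.\ the automorphism group of $E$, acts on $X_a(E)$ by isometries.

We use the usual realisation of $E$ by operators. Let $\clh$ be the inductive limit of the spaces $E(x)$ under the isometries $T\mapsto T\Omega_y$. Left multiplication identifies $E(x)\otimes\clh$ with $\clh$. Each $T\in E(x)$ thus becomes an operator on $\clh$ of the same norm, the product becomes composition, and $S^*T=\ip{T}{S}1$ for $S,T\in E(x)$. A weakly null sequence in $E(x)$ tends to $0$ in the weak operator topology. The associated $E_0$-semigroup is given by $\alpha_x(A)=1_{E(x)}\otimes A$, so that
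\[
\alpha_x(A)T=TA,\qquad A\in B(\clh),\ T\in E(x).
\]
The units of each $E_x$ are strongly continuous semigroups on $\clh$ (\cite{Arv03}), and so are their adjoints.

\section{A short distance estimate}

In this section, we fix $a,b\in P$ and put $c:=a+b$. The letters $n$ and $m$ denote powers of $2$. Set
\[
\Delta_n:=\{(sa+tb)/n:\ s,t\in[0,1]\}.
\]

For $x\in P$, let $M_x:=B(E(x))\otimes1\subset B(\clh)$. Then $M_x\subset M_{x+y}$, and $\alpha_x(M_y)$ is contained in $M_{x+y}$ and commutes with $M_x$. Let $Q_x:=1-\Omega_x\Omega_x^*\in M_x$. We think of this projection as the event that there is a particle between $0$ and $x$. As $\Omega$ is a unit,
\begin{equation}\label{eq:Q}
Q_{x+y}=Q_x\vee\alpha_x(Q_y).
\end{equation}

Let $v=\{v_t\}_{t\geq0}$ be a normalised unit of $E_c$. It need not extend to a unit of $E$. Define a state $\omega_v$ on $\bigcup_tM_{tc}$ by
\[
\omega_v(A)1=v_t^*Av_t,\qquad A\in M_{tc}.
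\]
For $A\in M_{tc}$, we have $\omega_v(A\,\alpha_{tc}(A'))=\omega_v(A)\omega_v(A')$. Also, there is a constant $\kappa_v\geq0$ such that
\begin{equation}\label{eq:kappa}
\omega_v(Q_{tc})=1-|\ip{v_t}{\Omega_{tc}}|^2=1-e^{-\kappa_vt}\leq\kappa_vt.
\end{equation}

The state $\omega_v$ is invariant under translation in the direction $c$. The next lemma says that on small scales it is almost invariant in the other directions too.

\begin{lemma}\label{lem:inv}
Let $\delta_v(n)$ be the supremum of $n|\omega_v(\alpha_p(R))-\omega_v(R)|$ over all $p\in\Delta_n$ and all projections $R\in M_{c/n}$ with $R\leq Q_{c/n}$. Then $\delta_v(n)\leq2\kappa_v$, and $\delta_v(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Both $R$ and $\alpha_p(R)$ lie in $M_{2c/n}$, and by Eq.~\ref{eq:Q} both are dominated by $Q_{2c/n}$. So the numbers $r:=\omega_v(R)$ and $r':=\omega_v(\alpha_p(R))$ lie in $[0,2\kappa_v/n]$. This gives the first claim. Consider the projection
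\[
G:=\prod_{k=0}^{n-1}\alpha_{2kc/n}(1-R)\in M_{2c}.
\]
Then $\omega_v(G)=(1-r)^n$ and $\omega_v(\alpha_p(G))=(1-r')^n$. Fix a unit vector $h\in\clh$, and let $\psi:=v_3h$. Since $G,\alpha_p(G)\in M_{3c}$,
\[
\omega_v(\alpha_p(G))=\ip{\alpha_p(G)\psi}{\psi},\qquad
\omega_v(G)=\ip{G\psi}{\psi}=\ip{\alpha_p(G)\Omega_p\psi}{\Omega_p\psi}.
\]
For $n>2\kappa_v$, the mean value theorem now gives
\[
n|r-r'|\,(1-2\kappa_v/n)^{n-1}\leq|(1-r)^n-(1-r')^n|\leq2\|\Omega_p\psi-\psi\|.
\]
As $\Omega_p=\Omega_{sa/n}\Omega_{tb/n}$ with $s,t\in[0,1]$, the right hand side tends to $0$ uniformly for $p\in\Delta_n$. This proves the second claim.
\end{proof}

Let $z\in\{a,b\}$. Cut the segment from $0$ to $z/n$ into $m$ equal pieces. The operator
\[
N^z_{n,m}:=\sum_{j=0}^{m-1}\alpha_{jz/(nm)}\big(Q_{z/(nm)}\big)\in M_{z/n}
\]
is a sum of commuting projections, and it counts the occupied pieces. By Eq.~\ref{eq:Q}, its spectral projection for $[1,\infty)$ is $Q_{z/n}$. Let $R^z_{n,m}$ be its spectral projection for $[2,\infty)$. Then
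\begin{equation}\label{eq:R}
R^z_{n,m}\leq Q_{z/n},\qquad R^z_{n,m}\leq N^z_{n,m}-Q_{z/n}.
\end{equation}

\begin{prop}\label{prop:short}
Let $v^1,v^2,\dots$ be normalised units of $E_c$. There is an infinite set $\mathcal N$ of powers of $2$ such that, for every $i$, every $m$ and every $z\in\{a,b\}$,
\[
\lim_{n\in\mathcal N}\ n\sup_{p\in\Delta_n}\omega_{v^i}\big(\alpha_p(R^z_{n,m})\big)=0.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inv}, it is enough to treat $p=0$. Put $h_{i,z}(n):=n\,\omega_{v^i}(Q_{z/n})$. By Eq.~\ref{eq:Q} and Eq.~\ref{eq:kappa}, $0\leq h_{i,z}(n)\leq\kappa_{v^i}$. Apply Lemma~\ref{lem:inv} to each summand of $N^z_{n,m}$, and use Eq.~\ref{eq:R}. We obtain
\begin{equation}\label{eq:h}
n\,\omega_{v^i}(R^z_{n,m})\leq h_{i,z}(nm)-h_{i,z}(n)+m\,\delta_{v^i}(n).
\end{equation}
Choose $\gamma_i>0$ with $\sum_i\gamma_i\kappa_{v^i}<\infty$. The sequence
\[
h(n):=\sum_i\gamma_i\big(h_{i,a}(n)+h_{i,b}(n)\big)
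\]
is bounded. Choose $\mathcal N$ so that $h(n)$ converges along $\mathcal N$ to its upper limit over all powers of $2$. For each fixed $m$, we then have $\limsup_{n\in\mathcal N}(h(nm)-h(n))\leq0$. Moreover, $\sum_i\gamma_i\delta_{v^i}(n)\to0$ by dominated convergence. Multiplying Eq.~\ref{eq:h} by $\gamma_i$ and summing over $i$ and $z$ gives
\[
\limsup_{n\in\mathcal N}\sum_{i,z}\gamma_i\,n\,\omega_{v^i}(R^z_{n,m})\leq0.
\]
All the terms are non-negative, so each of them tends to $0$ along $\mathcal N$.
\end{proof}

\section{The equations satisfied by the units}

In this section, we prove Thm.~\ref{thm:A} and the implication $(2)\Rightarrow(1)$ of Thm.~\ref{thm:C}. We begin with a lemma that concerns only one ray.

\begin{lemma}\label{lem:weak}
Let $c\in P$, let $\xi\in\fk_c$, and put $v_t:=\eps_t(\xi)\in E(tc)$. Let $D$ be a dense subset of $\fk_c$ that contains $\xi$. Let $n$ run through an infinite set of powers of $2$, and let $f_n,g_n\in E(c/n)$ satisfy the following.
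\begin{enumerate}
\item[(a)] $\|f_n-v_{1/n}\|=O(n^{-1})$ and $\ip{f_n-v_{1/n}}{v_{1/n}}=O(n^{-2})$, and likewise for $g_n$.
\item[(b)] $\|f_n-g_n\|=O(n^{-3/2})$.
\item[(c)] $\ip{f_n-g_n}{\eps_{1/n}(\zeta)}=o(n^{-2})$ for every $\zeta\in D$.
\end{enumerate}
Then $g_n^n\to v_1$ in norm, and the operators $T_{n,k}:=n(f_n^k-g_n^k)$, $1\leq k\leq n$, are uniformly bounded for large $n$. If $k_n/n$ converges, then $T_{n,k_n}\to0$ in the weak operator topology.
\end{lemma}

\begin{proof}
Divide $v_t$ by $\|v_t\|$, and divide $f_n$ and $g_n$ by $\|v_{1/n}\|$. This affects neither the estimates nor the conclusions, so we may assume that $v$ is normalised. Write
\[
f_n=\mu_n(v_{1/n}+f_n'),\qquad g_n=\nu_n(v_{1/n}+g_n'),\qquad f_n',g_n'\perp v_{1/n}.
\]
By (a), $\mu_n$ and $\nu_n$ are $1+O(n^{-2})$, and $\|f_n'\|,\|g_n'\|\leq C/n$ for some constant $C$. By (c), $\mu_n-\nu_n=o(n^{-2})$. Therefore $d_n:=f_n'-g_n'$ differs from $(f_n-g_n)/\mu_n$ by a vector of norm $o(n^{-2})$. So
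\begin{equation}\label{eq:d}
\|d_n\|=O(n^{-3/2}),\qquad\ip{d_n}{\eps_{1/n}(\zeta)}=o(n^{-2})\quad(\zeta\in D).
\end{equation}
Uniformly in $k\leq n$, we have $\nu_n^k\to1$, $n(\mu_n^k-\nu_n^k)\to0$ and
\[
\|(v_{1/n}+g_n')^k-v_{k/n}\|^2=(1+\|g_n'\|^2)^k-1\to0.
\]
In particular, $g_n^n\to v_1$.

Expand $(v_{1/n}+f_n')^k-(v_{1/n}+g_n')^k$ according to the set of positions that are not occupied by $v_{1/n}$. Different sets give orthogonal terms, and a set with $l$ elements gives a term of norm at most $l(C/n)^{l-1}\|d_n\|$. After multiplication by $n$, the terms with $l\geq2$ have total squared norm at most
\[
n^2\|d_n\|^2\sum_{l\geq2}\frac{n^l}{l!}\,l^2\Big(\frac Cn\Big)^{2l-2}=O(n^{-1}).
\]
The terms with $l=1$ give
\[
S_{n,k}:=n\sum_{j=0}^{k-1}v_{j/n}\,d_n\,v_{(k-1-j)/n},\qquad\|S_{n,k}\|\leq n^{3/2}\|d_n\|=O(1).
\]
Hence $\|T_{n,k}-S_{n,k}\|\to0$ uniformly in $k\leq n$. This proves the boundedness assertion.

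We claim that the bounded sequence $\psi_n:=v_{1-k_n/n}S_{n,k_n}$ tends to $0$ weakly in $E(c)$. Let $\psi$ be a weak limit point, and let $s\in(0,1)$. All summands of $\psi_n$, with at most one exception, belong to the closed subspace $E(sc)v_{1-s}+v_sE((1-s)c)$. The exceptional summand has norm $O(n^{-1/2})$. So $\psi$ belongs to this subspace, and Prop.~\ref{prop:one}(2) shows that $\psi\in\Gamma_s(L^2([0,1],\fk_c))$.

Let $\phi$ be a step function on $[0,1]$ with dyadic jumps and values in $D$. For large $n$, the vector $e(\phi)$ is a product of $n$ factors $\eps_{1/n}(\zeta)$, where $\zeta$ ranges over a fixed finite subset of $D$. As $\ip{v_{1/n}}{\eps_{1/n}(\zeta)}=1+O(n^{-1})$, Eq.~\ref{eq:d} gives
\[
\ip{\psi_n}{e(\phi)}=n\cdot n\cdot o(n^{-2})\to0.
\]
The vectors $e(\phi)$ are total in the Fock space. Thus $\psi=0$, and the claim is proved.

Finally, for $h,h'\in\clh$,
\[
\ip{S_{n,k_n}h}{h'}=\ip{\psi_nh}{v_{1-k_n/n}h'}.
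\]
This tends to $0$, because $\psi_nh\to0$ weakly and $v_{1-k_n/n}h'$ converges in norm.
\end{proof}

Fix exponential units $u^1,\dots,u^r$ of $E$ and complex numbers $\lambda_1,\dots,\lambda_r$ with $\sum_i\lambda_i=1$. For $x\in P$, set
\[
y_x:=\sum_i\lambda_iu^i_x\in E(x),\qquad\xi_x:=\sum_i\lambda_i\eta_x(u^i)\in\clk_x.
\]
In the Fock space of the ray $E_x$, the vector $y_{tx}-\eps_t(\xi_x)$ has no $0$-particle or $1$-particle component. So, as $t\to0$,
\begin{equation}\label{eq:y}
\|y_{tx}-\eps_t(\xi_x)\|=O(t),\qquad\ip{y_{tx}-\eps_t(\xi_x)}{\eps_t(\xi_x)}=O(t^2).
\end{equation}
Hence $\|y_{tx}\|^2$ and $\ip{y_{tx}}{\eps_t(\xi_x)}$ both equal $e^{t\|\xi_x\|^2}+O(t^2)$. Taking powers, we get for fixed $t$ and $x$ that
\begin{equation}\label{eq:trotter}
\max_{0\leq k\leq n}\|y_{tx/n}^k-\eps_{kt/n}(\xi_x)\|\to0\quad\text{as }n\to\infty.
\end{equation}
Therefore
\[
w_x:=\lim_{n\to\infty}y_{x/n}^n
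\]
is a measurable section of $E$, and $w_{tx}=\eps_t(\xi_x)$. This is the construction of \cite{LS}, applied on each ray. The next proposition gives a condition under which different rays fit together.

\begin{prop}\label{prop:flat}
Let $a,b\in P$. Suppose that
\begin{equation}\label{eq:moment}
\sum_i\lambda_i\big(\eta_a(u^i)-\xi_a\big)\otimes\big(\eta_b(u^i)-\xi_b\big)=0\quad\text{in }\clk_a\otimes\clk_b.
\end{equation}
Then $w_aw_b=w_{a+b}=w_bw_a$.
\end{prop}

\begin{proof}
By symmetry, it suffices to prove the first equality. Put $c:=a+b$, and choose a countable dense set $D\subset\fk_c$ that contains $\xi_c$. Apply Prop.~\ref{prop:short} to the normalisations of the units $\{\eps_t(\zeta)\}_{t\geq0}$ of $E_c$, where $\zeta\in D$. From now on, $n$ runs through the resulting set $\mathcal N$. Write
\[
A:=y_{a/n},\qquad B:=y_{b/n},\qquad\rho_n:=y_{c/n}-AB,\qquad\rho_n':=y_{c/n}-BA.
\]

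\emph{Step 1.} We show that, for $\zeta\in D$,
\begin{equation}\label{eq:rho}
\|\rho_n\|=O(n^{-3/2}),\qquad\ip{\rho_n}{\eps_{1/n}(\zeta)}=o(n^{-2}).
\end{equation}
The same estimates then hold for $\rho_n'$, with $a$ and $b$ interchanged in the proof.

Since each $u^i$ is a unit and $\sum_i\lambda_i=1$,
\[
\rho_n=\sum_i\lambda_i\big(u^i_{a/n}-A\big)\big(u^i_{b/n}-B\big).
\]
This vector lies in the tensor product of the Fock spaces contained in $E(a/n)$ and $E(b/n)$. Let $\rho^{kl}_n$ be its component with $k$ particles in the first factor and $l$ in the second. It is zero if $k=0$ or $l=0$, and $\rho_n^{11}=0$ by Eq.~\ref{eq:moment}. Thus
\[
\rho_n=\rho_n^{21}+\rho_n^{12}+\rho_n^{\geq4},
\]
where the first two terms are constant functions on $[0,1/n]^3$ of norm $O(n^{-3/2})$, and $\|\rho_n^{\geq4}\|=O(n^{-2})$. This gives the first estimate.

Let $V:=\eps_{1/n}(\zeta)\in E(c/n)$. All three terms are orthogonal to $\Omega_{c/n}$, and $\|V-\Omega_{c/n}\|=O(n^{-1/2})$. So $\ip{\rho_n^{\geq4}}{V}=O(n^{-5/2})$.

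Fix $m$, and regard $R:=R^a_{n,m}$ as a projection on $E(c/n)=E(a/n)\otimes E(b/n)$. On the $2$-particle space of the first factor, $1-R$ is multiplication by the indicator function of the set where both particles lie in the same one of the $m$ subintervals. As $\rho^{21}_n$ is constant,
\[
\|(1-R)\rho_n^{21}\|=m^{-1/2}\|\rho_n^{21}\|.
\]
The vector $(1-R)\rho_n^{21}$ is orthogonal to $\Omega_{c/n}$. Hence
\[
|\ip{\rho_n^{21}}{V}|\leq\|\rho_n^{21}\|\big(\|RV\|+m^{-1/2}\|V-\Omega_{c/n}\|\big).
\]
By Prop.~\ref{prop:short}, $\|RV\|=o(n^{-1/2})$. Therefore $\limsup_n n^2|\ip{\rho_n^{21}}{V}|\leq Cm^{-1/2}$, with $C$ independent of $m$. Letting $m\to\infty$, we get $\ip{\rho_n^{21}}{V}=o(n^{-2})$. The term $\rho_n^{12}$ is treated in the same way, with $R:=\alpha_{a/n}(R^b_{n,m})$. This proves Eq.~\ref{eq:rho}.

\emph{Step 2.} By Eq.~\ref{eq:y} and Eq.~\ref{eq:rho}, the vectors $f_n:=AB$ and $g_n:=BA$ satisfy the hypotheses of Lemma~\ref{lem:weak} with $\xi=\xi_c$. Let $T_{n,k}$ be as in that lemma. For $k<n$, we have
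\[
A^{n-k}(BA)^kB^{n-k}=A^{n-k-1}(AB)^{k+1}B^{n-k-1}.
\]
So the following sum telescopes:
\[
\frac1n\sum_{k=1}^nA^{n-k}\,T_{n,k}\,B^{n-k}=A^nB^n-(BA)^n.
\]
For $h,h'\in\clh$, this reads
\[
\ip{(A^nB^n-(BA)^n)h}{h'}=\int_0^1\ip{T_{n,k}B^{n-k}h}{(A^{n-k})^*h'}\,dt,\qquad k=\lceil tn\rceil.
\]
The integrand is uniformly bounded. Fix $t\in(0,1)$. By Eq.~\ref{eq:trotter} and strong continuity, $B^{n-k}h\to w_{(1-t)b}h$ and $(A^{n-k})^*h'\to w_{(1-t)a}^*h'$ in norm. By Lemma~\ref{lem:weak}, $T_{n,k}\to0$ weakly. So the integral tends to $0$. On the other hand, $A^nB^n\to w_aw_b$ and $(BA)^n\to w_c$ in norm. Hence $w_aw_b=w_c$.
\end{proof}

We need the following piece of linear algebra.

\begin{remark}\label{rem:interp}
Let $\mathscr P$ be a finite dimensional space of functions on a set, and let $Y$ be a subset. Suppose every function in $\mathscr P$ that vanishes on $Y$ also vanishes at the point $\xi$. Then, as a functional on $\mathscr P$, evaluation at $\xi$ is a linear combination of evaluations at finitely many points of $Y$.
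\end{remark}

\begin{proof}[Proof of Thm.~\ref{thm:A}]
Let $\xi\in\Lambda$ be a zero of every polynomial on $\Lambda$ of degree at most two that vanishes on $X_a(E)\cap\Lambda$. We have to show that $\xi\in X_a(E)$. By Remark~\ref{rem:interp}, there are exponential units $u^i$, with $\eta_a(u^i)\in\Lambda$, and scalars $\lambda_i$ such that $\sum_i\lambda_ip(\eta_a(u^i))=p(\xi)$ for every polynomial $p$ of degree at most two. This means that
\[
\sum_i\lambda_i=1,\qquad\sum_i\lambda_i\eta_a(u^i)=\xi,\qquad\sum_i\lambda_i\big(\eta_a(u^i)-\xi\big)^{\otimes2}=0.
\]
Let $x,x'\in P$. Applying $J_x\otimes J_{x'}$ to the last equation and using Eq.~\ref{eq:J}, we obtain Eq.~\ref{eq:moment} for the pair $(x,x')$. By Prop.~\ref{prop:flat}, $w_xw_{x'}=w_{x+x'}$. So $w$ is an exponential unit, and $\eta_a(w)=\xi$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:C}, $(2)\Rightarrow(1)$]
Let $(\xi,\zeta)$ be a zero of every bi-affine function that vanishes on $Z$. By Remark~\ref{rem:interp}, there are exponential units $u^i$ and scalars $\lambda_i$ with sum $1$ such that
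\[
\sum_i\lambda_i\big(\xi(u^i),\zeta(u^i)\big)=(\xi,\zeta),\qquad\sum_i\lambda_i\big(\xi(u^i)-\xi\big)\otimes\big(\zeta(u^i)-\zeta\big)=0.
\]
The assignments $\eta_{(s,0)}(u)\mapsto\sqrt s\,\xi(u)$ and $\eta_{(0,t)}(u)\mapsto\sqrt t\,\zeta(u)$ extend to linear isometries. So Eq.~\ref{eq:moment} holds for $a=(s,0)$ and $b=(0,t)$. By Prop.~\ref{prop:flat},
\[
w_{(s,0)}w_{(0,t)}=w_{(s,t)}=w_{(0,t)}w_{(s,0)}.
\]
As $w$ is multiplicative on each axis, it is an exponential unit. The same isometries show that $\xi(w)=\xi$ and $\zeta(w)=\zeta$. Hence $(\xi,\zeta)\in Z$.
\end{proof}

\section{Type I product systems with prescribed units}

Let $K_1$ and $K_2$ be Hilbert spaces, possibly infinite dimensional. For $j=1,2$, set $L_j:=\bbc\oplus K_j$ and $F_j(t):=\Gamma_s(L^2([0,t],L_j))$. Let $N_j$ be the number operator of $F_j(t)$. We write $e_0:=(1,0)\in L_j$, and $\xi_0:=\ip{\xi}{e_0}$ for $\xi\in L_j$.

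A product system over $\bbr_+^2$ is determined by its two axes and a rule for interchanging them (\cite{Shalit}, \cite{ShSk}). We use the following form of this observation.

\begin{definition}
A \textbf{flip} for $(F_1,F_2)$ is a weakly measurable family of unitaries $\theta_{s,t}$ on $F_1(s)\otimes F_2(t)$, for $s,t\geq0$, such that
\begin{align}
\theta_{s+s',t}&=\theta^{13}_{s,t}\,\theta^{23}_{s',t}&&\text{on }F_1(s)\otimes F_1(s')\otimes F_2(t),\label{eq:f1}\\
\theta_{s,t+t'}&=\theta^{13}_{s,t'}\,\theta^{12}_{s,t}&&\text{on }F_1(s)\otimes F_2(t)\otimes F_2(t').\label{eq:f2}
\end{align}
The superscripts indicate the tensor factors on which an operator acts. We write $\theta_{s,[\tau,\tau']}$ for $\theta_{s,\tau'-\tau}$ acting on $F_1(s)$ and on the Fock space of the interval $[\tau,\tau']$.
\end{definition}

Families of this kind also appear as rectangular double product integrals in quantum stochastic calculus; see \cite{HP} and the references there. If $\theta$ is a flip, then so is the family $\theta^\dagger_{t,s}:=\theta_{s,t}^*$ for the pair $(F_2,F_1)$, with the two tensor factors interchanged.

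A flip defines a product system with fibres $E^\theta(s,t):=F_2(t)\otimes F_1(s)$. To multiply $g\otimes f$ by $g'\otimes f'$, apply $\theta$ to $f\otimes g'$, interchange these two factors, and multiply in $F_2$ and in $F_1$. Associativity follows from Eq.~\ref{eq:f1} and Eq.~\ref{eq:f2}. A unit of $E^\theta$ is a commuting pair of units of $F_1$ and $F_2$. So, up to characters, the units of $E^\theta$ are the sections $\eps_t(\zeta)\otimes\eps_s(\xi)$ for which
\begin{equation}\label{eq:fixed}
\theta_{s,t}\big(\eps_s(\xi)\otimes\eps_t(\zeta)\big)=\eps_s(\xi)\otimes\eps_t(\zeta)\quad\text{for all }s,t\geq0.
\end{equation}

Let $S$ be a unitary on $L_1\otimes L_2$. Identify the $k$-particle space of $F_1(s)$ with the space of $L_1^{\otimes k}$-valued $L^2$-functions on $\{0\leq x_1<\dots<x_k\leq s\}$, and do the same for $F_2(t)$. On the subspace where $N_1=k$ and $N_2=l$, let $\theta^0_{s,t}$ act pointwise by
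\[
(S_{1l}S_{2l}\cdots S_{kl})\cdots(S_{11}S_{21}\cdots S_{k1}).
\]
Here $S_{ij}$ is $S$ acting on the $i$-th copy of $L_1$ and the $j$-th copy of $L_2$, and an empty product is $1$. Since $S_{ij}$ and $S_{i'j'}$ commute when $i\neq i'$ and $j\neq j'$, the family $\theta^0$ is a flip. It is the exponential, in the sense of \cite{ShSk}, of the product system over $\mathbb N^2$ given by $S$. It commutes with $N_1$ and $N_2$.

We now introduce the source terms. Let $f_s:=e_01_{[0,s]}$, let $W(f_s)$ be its Weyl operator, and let $p_0$ be the pointwise projection onto $\bbc e_0$. Define a self-adjoint operator on $F_1(s)$ by
\[
H_s:=W(f_s)\,d\Gamma(p_0)\,W(f_s)^*.
\]
Then $e^{-i\tau H_{s+s'}}=e^{-i\tau H_s}\otimes e^{-i\tau H_{s'}}$. On the domain of $N_1$, we have
\[
H_s=d\Gamma(p_0)-a^*(f_s)-a(f_s)+s,
\]
where $a^*$ and $a$ are the creation and annihilation operators. Consequently,
\begin{gather}
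\|H_s\phi\|\leq m_1(\phi):=\|N_1\phi\|+2\sqrt s\,\|(N_1+1)^{1/2}\phi\|+s\|\phi\|,\label{eq:Hbound}\\
H_s\,\eps_s(\xi)=(\xi_0-1)\big(a^*(f_s)-s\big)\eps_s(\xi).\label{eq:Hexp}
\end{gather}

\begin{lemma}\label{lem:pert}
Let $\theta$ be a flip that commutes with $N_1$. There is a flip $\theta'$ such that, for $\phi$ in the domain of $N_1$,
\begin{equation}\label{eq:duhamel}
\theta'_{s,t}\phi-\theta_{s,t}\phi=-i\int_0^t\theta'_{s,[\tau,t]}\,H_s\,\theta_{s,[0,\tau]}\,\phi\,d\tau.
\end{equation}
In particular, $\|\theta'_{s,t}\phi-\theta_{s,t}\phi\|\leq t\,m_1(\phi)$. If $\theta$ commutes with $N_2$, then so does $\theta'$.
\end{lemma}

\begin{proof}
Fix $s$, and work on $F_1(s)\otimes\Gamma_s(L^2(\bbr,L_2))$. Let $\sigma_t$ be the second quantisation of the left shift by $t$ on the second factor. By Eq.~\ref{eq:f2}, $\{\sigma_t\theta_{s,[0,t]}\}_{t\geq0}$ is a weakly measurable semigroup of unitaries. So it equals $e^{-itB}$ for a self-adjoint operator $B$, which commutes with $N_1$. (This passage from a cocycle to a group is standard; see, e.g., \cite{Cheb}.)

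Let $\Pi_k$ be the projection onto $\{N_1\leq k\}$, and let $\mathscr D:=\bigcup_k\Pi_k\operatorname{Dom}(B)$. We show that $B+H_s$ is essentially self-adjoint on $\mathscr D$, by Carleman's argument for Jacobi matrices. Suppose $(B+H_s)^*\phi=\pm i\phi$, and let $\phi_k$ be the component of $\phi$ with $N_1=k$. As $H_s\Pi_k$ is bounded, $\Pi_k\phi\in\operatorname{Dom}(B)$. Taking the imaginary part of $\ip{(B+H_s)\Pi_k\phi}{\phi}$, we get
\[
\|\Pi_k\phi\|^2=|\operatorname{Im}\ip{a^*(f_s)\phi_k}{\phi_{k+1}}|\leq\sqrt{s(k+1)}\,\|\phi_k\|\,\|\phi_{k+1}\|.
\]
Hence $\sum_k\|\Pi_k\phi\|^2/\sqrt{k+1}\leq\sqrt s\,\|\phi\|^2$, and this forces $\phi=0$.

Let $C$ be the closure of $B+H_s$. By Trotter's formula (\cite[Thm.~VIII.31]{RS}), $e^{-itC}$ is the strong limit of $(e^{-itH_s/m}e^{-itB/m})^m$. Since $H_s$ commutes with the shift, $e^{-itC}=\sigma_t\theta'_{s,[0,t]}$, where
\begin{equation}\label{eq:limit}
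\theta'_{s,t}:=\lim_{m\to\infty}\big(e^{-itH_s/m}\,\theta_{s,[(m-1)t/m,\,t]}\big)\cdots\big(e^{-itH_s/m}\,\theta_{s,[0,\,t/m]}\big)
\end{equation}
is a unitary on $F_1(s)\otimes F_2(t)$. The group law of $e^{-itC}$ is Eq.~\ref{eq:f2} for $\theta'$.

Each product in Eq.~\ref{eq:limit} satisfies Eq.~\ref{eq:f1}. Indeed, $\theta$ satisfies it, $e^{-i\tau H_s}$ factorises in $s$, and operators on disjoint sets of tensor factors commute. So $\theta'$ satisfies Eq.~\ref{eq:f1} as well. Measurability in $(s,t)$ and the assertion about $N_2$ also follow from Eq.~\ref{eq:limit}.

For $\phi\in\mathscr D$, Eq.~\ref{eq:duhamel} is obtained by differentiating $e^{-i(t-\tau)C}e^{-i\tau B}\phi$ in $\tau$. It extends to the domain of $N_1$ by Eq.~\ref{eq:Hbound}, since $\theta$ commutes with $N_1$. The same two facts give the norm estimate.
\end{proof}

\begin{prop}\label{prop:model}
Let $\mathcal W$ be a closed subspace of $L_1\otimes L_2$. There is a flip $\theta$ for which Eq.~\ref{eq:fixed} holds if and only if
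\[
\xi\otimes\zeta\in\mathcal W\quad\text{and}\quad\xi_0=\zeta_0=1.
\]
\end{prop}

\begin{proof}
Let $S$ be $1$ on $\mathcal W$ and $-1$ on $\mathcal W^\perp$, and let $\theta^0$ be the corresponding flip. Let $\theta^1:=(\theta^0)'$ be given by Lemma~\ref{lem:pert}. It commutes with $N_2$. So we can apply the lemma to $(\theta^1)^\dagger$, with the roles of $F_1$ and $F_2$ reversed, and define $\theta$ by $\theta^\dagger:=((\theta^1)^\dagger)'$. Let $m_2$ be defined like $m_1$, with $N_2$ and $t$ in place of $N_1$ and $s$. Then
\begin{equation}\label{eq:two}
\|(\theta^1_{s,t}-\theta^0_{s,t})\phi\|\leq t\,m_1(\phi),\qquad\|(\theta_{s,t}-\theta^1_{s,t})^*\phi\|\leq s\,m_2(\phi).
\end{equation}
Fix $\xi\in L_1$ and $\zeta\in L_2$, and put $\psi:=\eps_s(\xi)\otimes\eps_t(\zeta)$. We say that a flip fixes $\psi$ if it does so for all $s,t$.

If $\xi\otimes\zeta\in\mathcal W$, then $\theta^0$ fixes $\psi$. If also $\xi_0=\zeta_0=1$, then Eq.~\ref{eq:Hexp} and Eq.~\ref{eq:duhamel} show that $\theta^1$ fixes $\psi$, and then that $\theta$ fixes $\psi$.

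Conversely, suppose $\theta$ fixes $\psi$. For $s,t\leq1$, we have $m_1(\psi)=O(\sqrt s)$ and $m_2(\psi)=O(\sqrt t)$. By Eq.~\ref{eq:two},
\begin{equation}\label{eq:small}
\|\theta^1_{s,t}\psi-\psi\|=\|(\theta^1_{s,t})^*\psi-\psi\|=O(s\sqrt t),
\end{equation}
and hence $\|\theta^0_{s,t}\psi-\psi\|=O(s\sqrt t+t\sqrt s)$. The component of $\theta^0_{s,t}\psi-\psi$ with $N_1=N_2=1$ has norm $\sqrt{st}\,\|(S-1)(\xi\otimes\zeta)\|$. Letting $s=t\to0$, we conclude that $\xi\otimes\zeta\in\mathcal W$. So $\theta^0$ fixes $\psi$.

The flip $\theta^0$ is the identity on the subspace where $N_1+N_2=1$. By Eq.~\ref{eq:two}, the operators $\theta^1_{s,t}$ and $\theta_{s,t}^*$ move a unit vector of that subspace by $O(s+t)$. Let $\phi_s$ be the tensor product of the $1$-particle unit vector $f_s/\sqrt s$ with the vacuum. As $s,t\to0$, Eq.~\ref{eq:Hexp} gives $H_s\psi=(\xi_0-1)\sqrt s\,(\phi_s+o(1))$. Since $\theta^0$ fixes $\psi$, Eq.~\ref{eq:duhamel} now yields
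\begin{equation}\label{eq:force}
\theta^1_{s,t}\psi-\psi=-i(\xi_0-1)\,t\sqrt s\,\big(\phi_s+o(1)\big).
\end{equation}
Take $s=t^2$, and compare with Eq.~\ref{eq:small}. We get $|\xi_0-1|\,t^2=O(t^{5/2})$, so $\xi_0=1$.

It follows that $\theta^1$ fixes $\psi$. The computation that gave Eq.~\ref{eq:force}, applied to $(\theta^1)^\dagger$ and $\theta^\dagger$, then shows that
\[
0=\|\theta^*_{s,t}\psi-\psi\|=|\zeta_0-1|\,s\sqrt t\,(1+o(1)).
\]
Hence $\zeta_0=1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:C}, $(1)\Rightarrow(2)$]
A bi-affine function on $K_1\times K_2$ has the form
\[
(\xi,\zeta)\mapsto\ip{(1,\xi)\otimes(1,\zeta)}{\omega},\qquad\omega\in L_1\otimes L_2.
\]
So $Z=\{(\xi,\zeta):(1,\xi)\otimes(1,\zeta)\in\mathcal W\}$ for some subspace $\mathcal W$. Let $\theta$ be the flip of Prop.~\ref{prop:model}. Up to characters, the units of $E^\theta$ are
\[
u_{(s,t)}=e^{-(s+t)/2}\,\eps_t\big((1,\zeta)\big)\otimes\eps_s\big((1,\xi)\big),\qquad(\xi,\zeta)\in Z.
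\]
Take the one with $(\xi,\zeta)=(0,0)$ as the reference unit. Then these are exactly the exponential units, and their inner products are as required. The axes of $E^\theta$ are $F_1$ and $F_2$.

To get a type I example, let $F$ be the fibrewise intersection of all subsystems of $E^\theta$ that contain every unit. Intersections commute with tensor products of closed subspaces, so $F$ is a subsystem. We check that it is measurable. The subspaces $F(s,0)\otimes\Gamma_s(L^2([s,\infty),L_1))$ of $\Gamma_s(L^2([0,\infty),L_1))$ decrease with $s$, so their projections depend measurably on $s$. The same holds on the other axis, and $F(s,t)=F(0,t)\otimes F(s,0)$. Thus $F$ is a product system. It has the same units as $E^\theta$, and it is type I by construction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:B}]
The implication $(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ is Thm.~\ref{thm:A}. Assume (1). Every polynomial of degree at most two on $\bbc^n$ is the restriction to the diagonal of a bi-affine function on $\bbc^n\times\bbc^n$. The diagonal itself is defined by bi-affine equations. So Thm.~\ref{thm:C} applies to $Z:=\{(\xi,\xi):\xi\in X\}$. It gives a type I product system $F$ over $\bbr_+^2$ whose exponential units $u^\xi$, for $\xi\in X$, satisfy
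\[
\ip{u^\xi_{(s,t)}}{u^{\xi'}_{(s,t)}}=\exp\big((s+t)\ip{\xi}{\xi'}\big).
\]

Since $d\geq2$ and $P$ is pointed, there are linearly independent functionals $\ell_1,\ell_2$ that are strictly positive on $P\setminus\{0\}$. The map $(\ell_1,\ell_2)$ is proper on $P$, so the image of $P$ is a closed, pointed, spanning cone in $\bbr^2$. Composing with a linear isomorphism, we get a linear map $\pi:\bbr^d\to\bbr^2$ with $\pi(P)=\bbr_+^2$. We scale $\pi$ so that the two coordinates of $\pi(a)$ add up to $1$. Choose a linear map $\iota:\bbr^2\to\bbr^d$ with $\pi\iota=\mathrm{id}$ and $\iota(\bbr_+^2)\subset P$. Define $E(x):=F(\pi(x))$.

Let $u$ be a unit of $E$, and suppose $\pi(x)=\pi(x')$. The relation $u_xu_{x'}=u_{x'}u_x$ says that $u_x\otimes u_{x'}=u_{x'}\otimes u_x$ in $F(\pi(x))^{\otimes2}$. So $u_x$ and $u_{x'}$ are proportional. Hence, up to a character, $u$ is the pullback of the unit $u\circ\iota$ of $F$. It follows that the exponential units of $E$ are the sections $u^\xi\circ\pi$, and that $\eta_a(u^\xi\circ\pi)\mapsto\xi$ extends to a unitary from $\clk_a$ onto $\bbc^n$.

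In the same way, a subsystem $E'$ of $E$ satisfies $E'(x)\otimes E'(x')=E'(x')\otimes E'(x)$ when $\pi(x)=\pi(x')$, and so $E'(x)=E'(x')$. Thus $E'$ is the pullback of a subsystem of $F$. As $F$ is type I, so is $E$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor}]
(1) Let $Y\subset\bbc^N$ be defined by polynomials of degree at most $q$, where $q\geq1$. The map $y\mapsto(y^\beta)_{1\leq|\beta|\leq q}$ is an isomorphism of $Y$ onto a set defined by linear equations and the equations $z_{\beta+\gamma}=z_\beta z_\gamma$. Translate this set so that it contains $0$, and apply Thm.~\ref{thm:B} in its linear span.

(2) The set $\{0,1\}^n$ is defined by the equations $z_j(z_j-1)=0$. Adding the equations $z_iz_j=0$ for $i\neq j$ leaves $n+1$ points. By Thm.~\ref{thm:B}, both sets occur. Conversely, $X_a(E)$ contains $0$ and spans $\clk_a$, so $N\geq n+1$. The bound $N\leq2^n$ follows from Thm.~\ref{thm:A} and B\'ezout's inequality.

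(3) A quadratic subset of a line has at most two points or is the whole line. Now use Thm.~\ref{thm:A} and Thm.~\ref{thm:B}.

(4) By the proof of (2), three affinely independent points of $\bbc^2$ form a quadratic set. Choose them with distinct mutual distances, and use Eq.~\ref{eq:metric}.
\end{proof}

\begin{remark}
The space of units found in \cite{NS} is the union of the summands of an orthogonal direct sum $\bigoplus_iK_i$. It is the solution set of the equations $\xi_i\otimes\xi_j=0$ for $i\neq j$. For two summands attached to the axes of $\bbr_+^2$, the CAR flow corresponds to the flip $\theta^0$ with $S=-1$ on $K_1\otimes K_2$, and the CCR flow to the one with $S=1$.
\end{remark}

\begin{remark}
Our results are not complete when the index is infinite. Thm.~\ref{thm:A} still applies. In the other direction, Prop.~\ref{prop:model} does not need $K_1,K_2$ to be finite dimensional. So the proofs above realise, in type I, every non-empty subset of a Hilbert space $K$ that is defined by equations
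\[
\ip{(1,\xi)\otimes(1,\xi)}{\omega}=0,\qquad\omega\in(\bbc\oplus K)^{\otimes2}.
\]
These are the quadratic equations whose leading part is Hilbert--Schmidt. This sufficient condition is stronger than the necessary condition of Thm.~\ref{thm:A}.
\end{remark}

\noindent\textbf{Question:} Which subsets of an infinite dimensional Hilbert space are spaces of units? For instance, is $\{\xi\in\ell^2:\sum_j\xi_j^2=0\}$ one of them?

\begin{thebibliography}{99}

\bibitem{ASS} A. Arjunan, R. Srinivasan and S. Sundar, \emph{$E$-semigroups over closed convex cones}, J. Operator Theory \textbf{84} (2020), no.~2, 289--322.

\bibitem{Arv89} W. Arveson, \emph{Continuous analogues of Fock space}, Mem. Amer. Math. Soc. \textbf{80} (1989), no.~409.

\bibitem{Arv03} W. Arveson, \emph{Noncommutative dynamics and $E$-semigroups}, Springer Monographs in Mathematics, Springer-Verlag, New York, 2003.

\bibitem{BLM} B. V. R. Bhat, J. M. Lindsay and M. Mukherjee, \emph{Additive units of product systems}, Trans. Amer. Math. Soc. \textbf{370} (2018), no.~4, 2605--2637; arXiv:1501.07675.

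\bibitem{Cheb} A. M. Chebotarev, \emph{Quantum stochastic differential equation is unitary equivalent to a symmetric boundary value problem in Fock space}, arXiv:quant-ph/9702061.

\bibitem{HP} R. Hudson and Y. Pei, \emph{On a quantum causal stochastic double product integral related to L\'evy area}, arXiv:1506.04294.

\bibitem{Lieb} V. Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc. \textbf{199} (2009), no.~930.

\bibitem{LS} V. Liebscher and M. Skeide, \emph{Constructing units in product systems}, Proc. Amer. Math. Soc. \textbf{136} (2008), 989--997.

\bibitem{MS} S. P. Murugan and S. Sundar, \emph{On the existence of $E_0$-semigroups---the multiparameter case}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{21} (2018), no.~2, 1850007.

\bibitem{NS} C. H. Namitha and S. Sundar, \emph{On multiparameter CAR flows}, arXiv:2312.06433.

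\bibitem{Powers} R. T. Powers, \emph{An index theory for semigroups of $*$-endomorphisms of $B(H)$ and type $II_1$ factors}, Canad. J. Math. \textbf{40} (1988), no.~1, 86--114.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, revised ed., Academic Press, New York, 1980.

\bibitem{SS} P. Sarkar and S. Sundar, \emph{Examples of multiparameter CCR flows with non-trivial index}, Proc. Edinb. Math. Soc. (2) \textbf{65} (2022), no.~3, 799--832.

\bibitem{Shalit} O. M. Shalit, \emph{$E_0$-dilation of strongly commuting $CP_0$-semigroups}, J. Funct. Anal. \textbf{255} (2008), no.~1, 46--89.

\bibitem{ShSk} O. M. Shalit and M. Skeide, \emph{CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond}, Dissertationes Math. \textbf{585} (2023), 1--233.

\bibitem{Sundar} S. Sundar, \emph{Is every product system concrete?}, arXiv:2402.07607.

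\bibitem{Tsi} B. Tsirelson, \emph{On automorphisms of type II Arveson systems (probabilistic approach)}, New York J. Math. \textbf{14} (2008), 539--576.

\end{thebibliography}

\end{document}
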